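\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}(2,\CC)}
\newcommand{\SL}{\mathrm{SL}(2,\CC)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem*{gmt}{Theorem GMT}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Exceptional hyperbolic 3-manifolds and trace identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32; Secondary 30F40}

\begin{abstract}
Champanerkar, Lewis, Lipyanskiy and Meltzer proved that a closed hyperbolic
3-manifold with no embedded tube of radius $\ln(3)/2$ about its shortest
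geodesic is covered by one of six manifolds. Starting, as they do, from the
seven regions of Gabai, Meyerhoff and N.~Thurston, we give a proof that can be
checked by hand. We write the two generators as products of three involutions,
after which the relators reduce to a few short trace identities. No Groebner
bases, numerically guessed solutions or Dirichlet domains are used.
\end{abstract}

\maketitle

\section{Introduction}

Call a closed hyperbolic 3-manifold \emph{exceptional} if it has a shortest
geodesic which is not the core of an embedded tube of radius $\ln(3)/2$. As in
\cite{gmt} and \cite{gt}, manifolds are orientable throughout.

Gabai, Meyerhoff and N.~Thurston \cite{gmt} studied these manifolds by means
of pairs
\begin{equation}\label{fw}
f=\begin{pmatrix}\sqrt{L'}&0\\0&1/\sqrt{L'}\end{pmatrix},\qquad
w=\begin{pmatrix}\sqrt{R'}&0\\0&1/\sqrt{R'}\end{pmatrix}
\begin{pmatrix}d_+&d_-\\d_-&d_+\end{pmatrix},
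\end{equation}
where $d_\pm=(\sqrt{D'}\pm1/\sqrt{D'})/2$. They isolated seven small regions
$X_0,\dots,X_6$ in the space of parameters $(L',D',R')$, and attached to each
of them two words $r_1,r_2$, called \emph{quasi-relators}. These appear in
Table~\ref{rel}, with $F=f^{-1}$ and $W=w^{-1}$. We write
$G_i=\langle f,w\mid r_1,r_2\rangle$ for the abstract group belonging to $X_i$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|}
\hline
$X_0$&$r_1=fwFwwFwfww$,\quad $r_2=FwfwfWfwfw$\\ \hline
$X_1$&$r_1=FFwFWFWfWFWFwFFww$\\
     &$r_2=FFwwFwfwfWfwfwFww$\\ \hline
$X_2$&$r_1=FwfwfWffWfwfwFww$\\
     &$r_2=FFwFFwwFwfwfwFww$\\ \hline
$X_3$&$r_1=FFwfwFFwwFWFwFW(fWFWf)^2WFwFWFww$\\
     &$r_2=FFwfwFwf(WfwfW)^2fwFwfwFFwwFWFww$\\ \hline
$X_4$&$r_1=FFwfwF(wfWf)^2wFwfwFFww(FWFw)^2w$\\
     &$r_2=F(Fwfw)^2FFwwFWFw(FWfW)^2FwFWFww$\\ \hline
$X_5$&$r_1=FwFWFwFwfwfWfwfw$\\
     &$r_2=FwfwfWfWFWfWfwfw$\\ \hline
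$X_6$&the words for $X_5$, with $w$ and $W$ exchanged\\ \hline
\end{tabular}
\medskip
\caption{The quasi-relators of \cite{gmt}}\label{rel}
\end{table}

Our starting point is the following result of \cite[Chapter 1]{gmt}; see in
particular Definition 1.27, Proposition 1.28 and Corollary 1.29 there.

\begin{gmt}
Let $\HH/\Lambda$ be exceptional. After conjugation by an isometry of $\HH$,
the group $\Lambda$ contains a pair \eqref{fw} with parameter in some $X_i$,
such that $f$ is a shortest nontrivial element of $\Lambda$ and $w$ moves the
axis of $f$ to a nearest distinct translate. At every point of $X_i$, both
quasi-relators have smaller translation length than $f$.
\end{gmt}

Only two facts about the coordinates of the regions will be needed:
\begin{align}
&|L'|>2.9\text{ on }X_1,\ X_3,\ X_4\quad
 (\text{the values are about }2.98,\ 3.36,\ 3.34);\label{long}\\
&\text{on }X_3,\ (L',D',R')=(0.581-3.312\ii,\ 1.157-2.756\ii,\ 1.404-1.179\ii),
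\label{box}
\end{align}
with an error of modulus less than $0.001$ in each entry of \eqref{box}.

The region $X_0$ was shown in \cite{gmt} to give the manifold Vol3. Jones and
Reid \cite{jr} found arithmetic manifolds for all regions other than $X_3$, and
Lipyanskiy \cite{lip} computed Dirichlet domains for all seven. Theorem
\ref{main} below is due to Champanerkar, Lewis, Lipyanskiy and Meltzer
\cite{cllm}. They locate a solution of $r_1=r_2=1$ in each region numerically,
recognize it as algebraic and confirm it by exact arithmetic. They then prove
uniqueness with Groebner bases, and appeal to \cite{lip} to know that there
are no further relations. Gabai and Trnkova \cite{gt}, building on this
theorem and on Reid's appendix to \cite{cllm}, completed the classification of
exceptional manifolds. We know of no other proof of Theorem~\ref{main}.

Our plan is to show that the traces of $f$, $w$ and $Fw$ are determined up to
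signs and Galois conjugacy. This determines $\langle f,w\rangle$ as an
abstract group, and Mostow rigidity does the rest. We only derive necessary
conditions, so no solution ever has to be found or verified. Section~2
introduces the involutions, Sections 3 and 4 determine the traces, and
Section~5 proves the theorem. Section~6, which the proof does not use,
describes four of the manifolds as branched covers.

Following \cite{cllm}, let $N_0$, $N_1$, $N_2$, $N_5$ be the census manifolds
Vol3, $v2678(2,1)$, $s778(-3,1)$, $s479(-3,1)$. Let $N_3$ and $N_4$ be the
exceptional manifolds associated to $X_3$ in \cite{lip} and to $X_4$ in
\cite{cllm}.

\begin{thm}\label{main}
Every exceptional manifold is covered by one of $N_0,\dots,N_5$.
\end{thm}

\section{Two-generator subgroups and involutions}

Let $\Gamma=\langle f,w\rangle$ be a non-elementary subgroup of a torsion-free
cocompact lattice in $\PSL$. We say that $\Gamma$ has \emph{type $i$} if at
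least one of the following holds:
\begin{enumerate}
\item[(A)] $(f,w)$ has parameter in $X_i$, and $f$ is a shortest nontrivial
element of $\Gamma$;
\item[(B)] $\HH/\Gamma$ is closed, and the quasi-relators of $X_i$ are
defining relators for $\Gamma$.
\end{enumerate}
These are the two senses in which a manifold $\HH/\Gamma$ can be associated to
$X_i$, and we do not assume that they agree. In both cases $r_1=r_2=1$ in
$\Gamma$; in case (A) this is the last sentence of Theorem GMT. From now on
$\Gamma$ is a group of type $i$.

A torsion-free discrete subgroup of $\PSL$ lifts isomorphically to $\SL$
\cite{culler}. Fix a lift, so that $f,w$ are matrices and $-I\notin\Gamma$. Put
\[
x=\tr Fw,\qquad y=\tr w,\qquad z=\tr f,\qquad
\kappa=\tr fwFW=x^2+y^2+z^2-xyz-2 .
\]
Nontrivial elements of $\Gamma$ are loxodromic, so $x,y,z\notin[-2,2]$, and no
trace of $\Gamma$ lies in $(-2,2)$. Also $\kappa\ne2$, since $\Gamma$ is
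non-elementary.

We use J{\o}rgensen's Lie product \cite{jor}. The matrix $fw-wf$ has
determinant $2-\kappa$. Let $a$ be a multiple of it with determinant $1$, and
put $b=af$, $c=aw$. These three matrices have trace zero, so
\[
a^2=b^2=c^2=-I,\qquad f=-ab,\qquad w=-ac,\qquad Fw=-bc .
\]
On traceless matrices put $\ip uv=-\tr uv$, so that $uv+vu=-\ip uv I$. If
$u^2=-I$, then $\ip uu=2$ and
\begin{equation}\label{refl}
uvu=v-\ip uv\,u .
\end{equation}
Thus $v\mapsto uvu$ is the orthogonal reflection sending $u$ to $-u$. We have
\[
x=\ip bc,\qquad y=\ip ca,\qquad z=\ip ab .
\]
The Gram determinant of $a,b,c$ is $4-2\kappa\ne0$, so they form a basis of
the traceless matrices. For letters $u_j\in\{a,b,c\}$ we write
$[u_1\cdots u_n]$ for the palindrome $u_1\cdots u_{n-1}u_nu_{n-1}\cdots u_1$.
It is traceless and has square $-I$.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item[(i)] If a product of $2n$ of the letters $a,b,c$ equals $\pm I$, then it
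equals $(-1)^nI$.
\item[(ii)] For palindromes $u,v$ as above, $\ip uv$ is a trace of $\Gamma$ up
to sign. In particular it does not lie in $(-2,2)$.
\item[(iii)] Two groups of any types are isomorphic if their triples $(x,y,z)$
agree up to an automorphism of $\CC$ and an even number of sign changes.
\item[(iv)] In case {\rm(A)} with $i=1,3,4$, every trace $\tau$ of $\Gamma$
satisfies $|\tau|>1.1$ and $|\tau+1|>0.95$.
\end{enumerate}
\end{lem}

\begin{proof}
A product of $2n$ letters lies in $(-1)^n\Gamma$, which gives (i) and (ii).
When $\kappa\ne2$, the triple $(x,y,z)$ determines the pair $(f,w)$ up to
conjugacy (Vogt and Fricke; see \cite{goldman}). Neither a field automorphism
nor a change of sign of $f$ or $w$ affects the isomorphism class of the image
of $\langle f,w\rangle$ in $\PSL$. This gives (iii).

Part (iv) is clear for $\tau=2$. Otherwise $\tau=\lambda+1/\lambda$ with
$|\lambda|^2\ge|L'|>2.9$, by \eqref{long}. So
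$\tau=\alpha\cos\phi+\ii\beta\sin\phi$, where $\beta=|\lambda|-1/|\lambda|>1.1$
and $\alpha^2=\beta^2+4$. Hence $|\tau|\ge\beta$ and
$|\tau+1|^2=(2\cos\phi+\alpha/2)^2+3\beta^2/4>0.95^2$.
\end{proof}

\section{The regions $X_0$, $X_5$ and $X_6$}

Put $k=x^2+y^2-xyz-1=\kappa+1-z^2$. In the basis $a,b,c$, each of the
reflections \eqref{refl} in $a$, $b$, $c$ changes only the corresponding
coordinate. Applying them one at a time gives
\begin{align*}
[bacb]&=\bigl(xy-z,\ \kappa+1-y^2,\ -x\bigr),\\
[acabc]&=\bigl(y(1-k),\ -x,\ k\bigr),\\
[bacabc]&=\bigl(y(1-k),\ (x-yz)(1-k),\ k\bigr),\\
[cbcbac]&=\bigl(-y,\ x(1-k),\ y^2-k-x^2(1-k)\bigr).
\end{align*}

\begin{prop}\label{four}
Let $i=0$, $5$ or $6$, and replace $w$ by $W$ if $i=6$. After an even number of
sign changes, $y=z$, $y^2=2x$, and
\[
x^2-x+1=0\quad(i=0),\qquad\qquad x^3-2x^2+2x-2=0\quad(i=5,6).
\]
\end{prop}

\begin{proof}
We use only the relations, so the case $i=6$ is the same as $i=5$.

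Let $i=0$. Up to sign, $r_2=bcab\,[acabc]\,bac$. Hence the product
$[bacb][acabc]$ of $16$ letters equals $I$, by Lemma~\ref{basic}(i), and so
$[bacb]=-[acabc]$. The third coordinates give $x=k$, and then the first give
$y=z$.

The relation $r_2=1$ can also be written $FWFwF=wFwfw$. Therefore
\[
r_2(F,w)=fwFw\cdot FWFwF\cdot w=fwFw\cdot wFwfw\cdot w=r_1=1 .
\]
So the equation $x=k$ holds for the pair $(F,w)$ as well, where it reads
$yz-x=k$. Thus $y^2=yz=2x$, and $x=k$ becomes $x^2-x+1=0$.

Let $i=5$. Up to sign, $r_1=[bcbac]\,c\,[abacabc]\,c$. This has $24$ letters,
so as before $[cbcbac]=-[abacabc]$. The last two coordinates of $[abacabc]$
are those of $[bacabc]$, and we obtain
\[
(2x-yz)(1-k)=0,\qquad y^2=x^2(1-k).
\]
As $y\neq0$, it follows that $yz=2x$ and $y^2(x^2+1)=x^2(x^2+2)$. In particular
$x^2\ne-1$. Exchanging $f$ and $w$ in $r_1$ gives a cyclic permutation of
$r_2$, so also $z^2(x^2+1)=x^2(x^2+2)$. Hence $y=\pm z$. After changing the
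signs of $x$ and $z$ if necessary, we have $y=z$, $y^2=2x$ and
$2(x^2+1)=x(x^2+2)$.
\end{proof}

\section{The regions $X_1$, $X_2$, $X_3$ and $X_4$}

\subsection{The relators}
All eight quasi-relators arise by iterating a short substitution. Put
\[
\Phi(a,b,c)=abcba\quad(i=1,2),\qquad\qquad\Phi(a,b,c)=abcacba\quad(i=3,4).
\]
The \emph{derived triple} of $(a,b,c)$ is
\[
(a',b',c')=\bigl(\Phi(a,b,c),\ \Phi(b,c,a),\ \Phi(c,a,b)\bigr).
\]
Define words $a^*,b^*,c^*$ by declaring that
\begin{equation}\label{star}
\begin{aligned}
&(a^*,b^*,c^*)\text{ is the derived triple of }(b',c',a')&&(i=1,3),\\
&(b^*,a^*,c^*)\text{ is the derived triple of }(b',a',c')&&(i=2,4).
\end{aligned}
\end{equation}
These definitions are invariant under the rotation $a\to b\to c\to a$.

For the next lemma, regard $a,b,c$ as the generators of
$E=\ZZ/2*\ZZ/2*\ZZ/2$. The \emph{even subgroup} of $E$, made up of the words
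of even length, is free on $f=ab$ and $w=ac$.

\begin{lem}\label{words}
$G_i$ is the even subgroup of the quotient $\widehat G_i$ of $E$ by the
relations $a^*=a$, $b^*=b$, $c^*=c$.
\end{lem}

\begin{proof}
Substitute $f=ab$ and $w=ac$ in Table~\ref{rel}. The only cancellations are
$Fw=bc$ and $Wf=cb$, and the result is
\[
\begin{array}{lll}
X_1:&r_1=b\,(a'c'\,b\,c'a'b')\,b,&r_2=b\,(a\,b'c'a'c'b')\,b,\\
X_2:&r_1=b\,(c'a'\,a\,a'c'b')\,b,&r_2=b\,(a'b'c'\,c\,c'b')\,b,\\
X_3:&r_1=ba\,(b'a'c'b'\,a\,b'c'a')\,ab,\quad&r_2=ba\,(b'c'a'c'b'a'\,c\,a')\,ab,\\
X_4:&r_1=ba\,(b'c'\,c\,c'b'a'c'a')\,ab,&r_2=ba\,(b'\,b\,b'a'c'b'c'a')\,ab.
\end{array}
\]
Read each parenthesis cyclically, starting at its unprimed letter. This shows
that $r_1,r_2$ are conjugate in $E$ to two of $aa^*$, $bb^*$, $cc^*$.

Any three involutions satisfy $a'a\,b'b\,c'c=1$, by direct cancellation.
Applying this to the triple in \eqref{star}, and inverting if $i$ is even, we
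also get $a'a^*\,b'b^*\,c'c^*=1$. So any two of the three relations imply the
third. Finally, each $r_j$ is a product of two involutions of odd length, and
conjugation by either one inverts it. Hence $r_j$ has the same normal closure
in $E$ as in the even subgroup.
\end{proof}

We return to the matrices $a,b,c$, evaluating all words without cancellation.
By Lemma~\ref{words}, $aa^*=\pm I$. This word has $26$ or $50$ letters, so it
equals $-I$ by Lemma~\ref{basic}(i). The same applies to $b$ and $c$, and
therefore
\begin{equation}\label{mat}
a^*=a,\qquad b^*=b,\qquad c^*=c\qquad\text{in }\SL .
\end{equation}

\subsection{The three traces are equal}
Put
\[
x'=\ip{b'}{c'},\quad y'=\ip{c'}{a'},\quad z'=\ip{a'}{b'},\qquad
P_a=\ip a{a'},\quad Q_a=\ip a{b'},
\]
and define $P_b,Q_b,P_c,Q_c$ by rotation. Every formula below may be rotated,
with $x\to y\to z\to x$. By \eqref{refl},
\[
\ip a{bcb}=y-xz,\qquad \ip{bab}{cac}=x^2-\kappa,\qquad
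\ip{bab}{cbc}=x^2z-z-xy .
\]
Reflections can be moved across the bilinear form, and $aba=b-za$. So
\begin{equation}\label{PQ}
\begin{aligned}
P_a&=xz-y,& Q_a&=x^2-\kappa&&(i=1,2),\\
P_a&=\kappa-x^2,& Q_a&=z(\kappa-1)-xy&&(i=3,4).
\end{aligned}
\end{equation}
Next, $\ip{aa'a}{b'}=z'-P_aQ_a$ by \eqref{refl}. After the common outer letters
of $aa'a$ and $b'$ are removed, the left side becomes $\ip c{cac}=-y$ for
$i=1,2$, and $\ip a{aba}=-z$ for $i=3,4$. Hence
\begin{equation}\label{one}
P_aQ_a=z'+y\quad(i=1,2),\qquad\qquad P_aQ_a=z'+z\quad(i=3,4).
\end{equation}

Formulas \eqref{PQ} and \eqref{one} hold for any three traceless matrices of
determinant $1$. The key step is to apply \eqref{one} to the triple
$(b',c',a')$ or $(b',a',c')$ of \eqref{star}. By \eqref{mat} its derived triple
is $(a,b,c)$ or $(b,a,c)$ respectively, so
\begin{equation}\label{two}
P_bQ_a=z+z'\quad(i=1,4),\qquad\qquad P_bQ_a=z+x'\quad(i=2,3).
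\end{equation}
Compare \eqref{two} with \eqref{one} for $i=1,4$, and with the rotation of
\eqref{one} for $i=2,3$. The primed term cancels, and \eqref{PQ} leaves
\begin{equation}\label{key}
\begin{aligned}
(y-z)\bigl(Q_a(x+1)+1\bigr)&=0\quad(i=1),&\qquad P_b\,(x^2-y^2)&=0\quad(i=2),\\
(x-z)\bigl(P_b(\kappa-1+y)-1\bigr)&=0\quad(i=3),& Q_a(x^2-y^2)&=0\quad(i=4).
\end{aligned}
\end{equation}

\begin{lem}\label{equal}
After a change of signs of $a,b,c$ which preserves \eqref{mat}, we have
$x=y=z$.
\end{lem}

\begin{proof}
Let $i$ be even. By Lemma~\ref{basic}(ii), \eqref{key} and its rotations give
$x^2=y^2=z^2$. Negating one of $a,b,c$ negates two of $x,y,z$, so we can
arrange $x=y=z$. This preserves \eqref{mat}, because $a^*,b^*,c^*$ are
palindromes with middle letters $a,b,c$.

Let $i$ be odd; no signs need to be changed. In case (B), Lemma~\ref{words}
shows that the rotation induces an automorphism $\theta$ of $\Gamma$ of order
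three, with $\theta(f)=Fw$ and $\theta(w)=F$. By Mostow rigidity it comes from
an isometry of order three, which must preserve orientation. So $\theta$
preserves traces up to a homomorphism $\Gamma\to\{\pm1\}$. The exponent sums of
$r_1,r_2$ are $(-7,0)$ and $(0,7)$, so this homomorphism is trivial and
$x=z=y$.

In case (A) with $i=1$, Lemma~\ref{basic}(iv) gives
$|Q_a(x+1)|>1.1\cdot0.95>1$. So $y=z$ by \eqref{key}, and $z=x$ by rotation.

In case (A) with $i=3$, put $J(u)=u+1/u$. From \eqref{fw},
\begin{gather*}
z^2=J(L')+2,\qquad y^2=\tfrac14\bigl(J(D')+2\bigr)\bigl(J(R')+2\bigr),\\
\kappa-1=1-\tfrac14\bigl(J(L')-2\bigr)\bigl(J(D')-2\bigr).
\end{gather*}
By \eqref{box}, the numbers $J(L')$, $J(D')$, $J(R')$ are within $0.003$ of
\[
0.632-3.019\ii,\qquad 1.287-2.448\ii,\qquad 1.822-0.828\ii .
\]
Hence $|y|,|z|<2.01$. Also $\kappa-1$ is within $0.01$ of $2.604-1.375\ii$, so
$|\kappa-1|>2.93$. By Lemma~\ref{basic}(iv), both $P_b(\kappa-1+y)$ and
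$P_c(\kappa-1+z)$ have modulus greater than $1.1\cdot0.92>1$. Now \eqref{key}
and its rotation give $x=z$ and $y=x$.
\end{proof}

\subsection{The common trace}

\begin{prop}\label{three}
For $1\le i\le4$, the number $x=y=z$ of Lemma~\ref{equal} is algebraic, and
its minimal polynomial over $\QQ$ depends only on $i$.
\end{prop}

\begin{proof}
Now $\kappa=3x^2-x^3-2$. The quantities in \eqref{PQ}, and their rotations,
become
\[
\begin{aligned}
P(x)&=x^2-x,& Q(x)&=x^3-2x^2+2&&(i=1,2),\\
P(x)&=-x^3+2x^2-2,& Q(x)&=-x^4+3x^3-x^2-3x&&(i=3,4).
\end{aligned}
\]
By \eqref{one}, $x'=y'=z'=P(x)Q(x)-x$. Applying \eqref{PQ} to the triple
$(b',c',a')$ or $(b',a',c')$ of \eqref{star}, we find
\begin{equation}\label{sym}
\bigl(P(x'),Q(x')\bigr)=
\begin{cases}\bigl(Q(x),P(x)\bigr)&(i=1,3),\\
\bigl(P(x),Q(x)\bigr)&(i=2,4).\end{cases}
\end{equation}

Suppose first that $x'=x$. Then $x$ is a root of
\[
PQ-2x=\begin{cases}x(x+1)(x-2)(x^2-2x+2)&(i=1,2),\\
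x(x^2-1)(x-2)(x^3-3x^2+2x+2)&(i=3,4).\end{cases}
\]
The last factor is irreducible, and it is the minimal polynomial of $x$
because $x\notin[-2,2]$. For odd $i$, \eqref{sym} would force it to divide
$Q-P$. It does not, since $Q-P$ equals $(x-2)(x^2-x-1)$ for $i=1$ and
$-(x-2)(x^3-2x^2-x+1)$ for $i=3$. So this case occurs only for even $i$.

Suppose now that $x'\ne x$, and put $s=x+x'$, $p=xx'$. We shall divide by
$x-x'$, using that $(x^n-x'^n)/(x-x')$ equals $s$, $s^2-p$, $s^3-2sp$ for
$n=2,3,4$. We first rule out even $i$.

\smallskip
\emph{Case $i=2$.} Here \eqref{sym} gives $s=1$ and $s^2-p=2s$. So
$x^2-x-1=0$, contrary to $x\notin[-2,2]$.

\smallskip
\emph{Case $i=4$.} Here \eqref{sym} gives $p=s^2-2s$ and then
$s^3-4s^2+5s-3=0$. Since $x^2=sx-p$, we get $P(x)=(s-2)p-2=1-s$. Thus $P(x)$ is
a root of $T^3+T^2+1$. This cubic has one real root, lying in $(-2,-1)$, so its
other two roots have modulus less than $1$. By Lemma~\ref{basic}(ii), $P(x)$ is
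one of the non-real roots. In case (A) this contradicts Lemma~\ref{basic}(iv).

In case (B), note that the derived triple of $(a',c',b')$ in $\widehat G_4$ is
$(a,c,b)$. It follows that $(a,b,c)\mapsto(a',c',b')$ respects the relations of
$\widehat G_4$ and defines an automorphism whose square is the identity. Its
restriction to $\Gamma$ carries $(f,w)$ to a pair with traces $(x',x',x')$, up
to an even number of sign changes. By Mostow rigidity, $x'$ is $x$ or $\bar x$.
So $x'=\bar x$, and $P(x)=1-s$ is real, a contradiction.

\smallskip
For odd $i$ we use \eqref{sym} in the form
\begin{equation}\label{odd}
(P+Q)(x)=(P+Q)(x'),\qquad (Q-P)(x)+(Q-P)(x')=0 .
\end{equation}

\emph{Case $i=1$.} The first equation gives $p=s^2-s-1$. The second is
$s^3-3s^2+s+4=3p(s-2)$, and so becomes $(s-1)(s^2-2s-1)=0$. If $s=1$, then
$x^2-x-1=0$, which is excluded as before. Hence $p=s=1\pm\sqrt2$. The
discriminant $s^2-4p$ is negative at $s=1+\sqrt2$, so $T^2-sT+p$ is irreducible
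over $\QQ(s)$. All possible values of $x$ are therefore Galois conjugate.

\smallskip
\emph{Case $i=3$.} With $e=s-1$, the equations \eqref{odd} read
\[
2pe=e^3+e^2-2e+1,\qquad 2p^2-(4e^2-4e-2)p+e^4-3e^2+e-1=0 .
\]
Thus $e\ne0$ and $p\in\QQ(e)$, and eliminating $p$ gives
\[
g(e)=e^6-2e^5-5e^4+10e^3-4e^2+2e-1=0 .
\]
We claim that $g$ is irreducible. Modulo $2$ it is $(e^3+e^2+1)^2$, so a proper
factorization over $\ZZ$ would have the form
$(e^3+\alpha e^2+\beta e+1)(e^3+\gamma e^2+\delta e-1)$. The coefficients of
$e^5$ and $e$ give $\alpha+\gamma=-2$ and $\delta=\beta+2$. As $g(1)=1$, the two
factors take the same value $\pm1$ at $e=1$, whence $\alpha=\gamma=-1$. The
coefficient of $e^4$ now gives $\beta=-4$. But then the first factor equals
$-3$ at $e=1$. This proves the claim.

Since $g(2)<0$, the polynomial $g$ has a real root greater than $2$. At that
root $s^2-4p=5-e^2-2/e$ is negative. So $T^2-sT+p$ is irreducible over
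$\QQ(e)$, and again all possible values of $x$ are Galois conjugate.
\end{proof}

\section{Uniqueness}

\begin{prop}\label{unique}
Two groups of the same type are isomorphic. So are a group of type $5$ and a
group of type $6$.
\end{prop}

\begin{proof}
The two polynomials in Proposition~\ref{four} are irreducible, and there $x$
determines $y=z$ up to a common sign. Hence Propositions \ref{four} and
\ref{three} determine $(x,y,z)$ up to Galois conjugacy and an even number of
sign changes. Apply Lemma~\ref{basic}(iii).
\end{proof}

It remains to attach the names, that is, to see that $\pi_1(N_i)$ has type $i$.
For $i=3,4$ this is what it means for $N_i$ to be associated to $X_i$, and we
need nothing else about how these two manifolds were constructed.

For the census manifolds, Table~\ref{census} lists SnapPea's presentations,
with $U=u^{-1}$ and $V=v^{-1}$. They are printed in \cite{clt} for Vol3 and in
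\cite{cllm} for the others. The last column is a change of free basis; in the
last two rows it differs from the one given in \cite{cllm}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Manifold&Relators&$(u,v)$\\ \hline
Vol3&$u^2v^2UVUv^2$,\quad $uVuVuvu^3v$&$(W,wf)$\\ \hline
$v2678(2,1)$&$u^2v^2uvUvUVUvUvuv^2$,\quad $uVuVUVuVuvu^2v^2u^2v$&$(F,w)$\\ \hline
$s778(-3,1)$&$uVuvu^2v^2uv^2u^2vuV$,\quad $uv^2u^2vu^2v^2uvUvUv$&$(F,Wf)$\\ \hline
$s479(-3,1)$&$uvu^2v^2u^2vuV^2U^2V^2$,\quad $u^2v^2uv^2u^2vuVuVuv$&$(w,Wf)$\\ \hline
\end{tabular}
\medskip
\caption{The census presentations}\label{census}
\end{table}

In the first three rows the substitution turns the two relators into $r_1$ and
$r_2$, up to order, conjugation and inversion. In the last row the first
relator becomes a conjugate of $r_1$, and the second a conjugate of
$(fWfwfwFw)(wFwfwfWf)$. The relation $r_1=1$ says that $fWfwfwFw=WFWfWfwf$, and
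this replacement produces a cyclic permutation of $r_2$. So all four groups
satisfy (B).

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be exceptional. By Theorem GMT, $\pi_1(N)$ has a subgroup $\Gamma$ of
some type $j$. By Proposition~\ref{unique}, $\Gamma\cong\pi_1(N_i)$, where
$i=\min(j,5)$. The cover $\HH/\Gamma$ of $N$ is then homotopy equivalent to
$N_i$, so it has nonzero third homology and is closed. By Mostow rigidity it is
isometric to $N_i$.
\end{proof}

\section{The manifolds for the regions $X_1$, $X_2$, $X_3$ and $X_4$}

Lemma~\ref{words} also yields a description of $N_3$ and $N_4$ which is
independent of the constructions in \cite{lip} and \cite{cllm}. For
$i=1,2,3,4$, let $K_i$ be the two-bridge link with fraction
\[
n/q=26/5,\quad 24/5,\quad 50/7,\quad 48/7
\]
respectively. Let $O_i$ be the orbifold on $S^3$ in which the two components of
$K_i$ have cone orders $2$ and $3$. Sending the meridians to generators of
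$\ZZ/2$ and $\ZZ/3$ defines a six-fold cyclic cover $M_i\to O_i$, and $M_i$ is
a closed manifold.

\begin{prop}
If $\Gamma$ has type $i$, where $1\le i\le4$, then $\Gamma\cong G_i$ and
$\HH/\Gamma$ is homeomorphic to $M_i$.
\end{prop}

\begin{proof}
The group of $K_i$ is $\langle a,t\mid a=\omega a\omega^{-1}\rangle$, where
$a,t$ are meridians,
$\omega=t^{\epsilon_1}a^{\epsilon_2}\cdots t^{\epsilon_{n-1}}$ and
$\epsilon_j=(-1)^{\lfloor jq/n\rfloor}$; see \cite[Chapter 12]{bz}. The signs
$\epsilon_1,\epsilon_3,\dots,\epsilon_{n-1}$ come in runs of lengths
\[
(3,2,3,2,3),\quad(2,3,2,3,2),\quad(4,3,4,3,4,3,4),\quad(3,4,3,4,3,4,3)
\]
respectively. Impose $a^2=t^3=1$, and put $b=tat^{-1}$, $c=tbt^{-1}$. Then
$\omega a\omega^{-1}=[u_1\cdots u_{n/2}]$, where $u_0=a$ and $u_j$ follows or
precedes $u_{j-1}$ in the cyclic order $a,b,c$ according as $\epsilon_{2j-1}$
is $1$ or $-1$. This palindrome is $a^*$ for odd $i$ and $aa^*a$ for even $i$.
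So $\pi_1(O_i)=\widehat G_i\rtimes\ZZ/3$, and $\pi_1(M_i)=G_i$ by
Lemma~\ref{words}.

The link $K_i$ is non-split, prime and hyperbolic \cite{menasco}, and a closed
surface meets each of its components an even number of times. Hence $O_i$ is
irreducible, and an incompressible Euclidean 2-suborbifold could only be a
sphere with four cone points. By the equivariant loop theorem, such a sphere
would lift to an incompressible torus in the double branched cover of $K_i$.
That cover is a lens space, so $O_i$ is atoroidal. A closed orientable
irreducible atoroidal 3-orbifold with nonempty singular set is geometric
\cite{blp}. Thus $M_i$ is hyperbolic, Seifert fibered, or a Sol manifold
\cite{scott}.

The group $G_i$ maps onto $\Gamma$, which is not virtually solvable. This
excludes Sol. Suppose that $M_i$ is Seifert fibered. The exponent sums of the
relators show that $H_1(M_i)$ has order $49$ or $48$, so the underlying surface
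of the base is $S^2$ or $\mathbb{RP}^2$. Now $\Gamma$ is torsion-free and has no
nontrivial cyclic normal subgroup, so it is a quotient of the fundamental group
of this surface. This is absurd. Hence $M_i$ is hyperbolic, and its group
satisfies (B). Proposition~\ref{unique} and Mostow rigidity finish the proof.
\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{main} rests on computer work in two places, both
shared with \cite{cllm}: Theorem GMT, and the census entries that give four of
the manifolds their names. Everything between them has been done by hand.

The equalities among the traces are not new as facts. They were conjectured in
\cite{gmt} in terms of $(L',D',R')$, where symmetry is also the tool for $X_0$,
and they are visible in the solutions computed in \cite{cllm}. The saving comes
from deriving them directly from the relators, through \eqref{one} and
\eqref{two}, before solving anything. The links $K_i$ are double twist links,
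and our use of the pair $(x,x')$ parallels the symmetric coordinates on
character varieties introduced by Macasieb, Petersen and van Luijk \cite{mpl}
for double twist knots; see \cite{pt} for links. The further question of which
manifolds the $N_i$ cover is settled in \cite{jr}, in Reid's appendix to
\cite{cllm}, and in \cite{gt}. We have not reproved those results.

\end{document}
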